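# Strings and Branes from Short Range Bit Interactions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that string-bit chains held together by a short range potential have the free light-cone string as their continuum limit. The potential can be any twice differentiable superposition of Gaussian wells that binds two bits, in any number of transverse dimensions, with at most countably many couplings excluded. We obtain the correlation functions, the oscillator states, the leading Regge trajectory and the logarithmic growth of the size. We also show that the random phase approximation bounds the tension from below. The results on correlations, states and tension hold for toroidal $p$-branes as well.

## 1 Introduction

String-bit models describe the light-cone string as a long chain of non-relativistic constituents [1]. Bergman [2] argued that these constituents should be regarded as fundamental, and proposed building $p$-branes from them as well. The string limit in [2] is derived for a harmonic bond, which produces long range forces between chains and can never break. An S-matrix and a dissociation transition both call for a short range potential. That such a potential still gives a string is the universality conjecture, which [2] leaves open.

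The closest earlier result is due to Thorn [3]. He proved variationally that a two-bit bound state binds the chain, and refined Goldstone's computation of the tension in the random phase approximation (RPA). He also derived the string modes diagrammatically, assuming that a certain bond correlation function decays. Bergman and Thorn [4] treated deformations of a supersymmetric harmonic chain in perturbation theory. Later work obtained a compact string coordinate from an integrable spin chain [5].

Free field limits have been proved for classical random surfaces with convex potentials [6], with weights that are mixtures of Gaussians [7], and recently with a large class of non-convex potentials [8]. These theorems assume a confining potential and concern infinite volume. Here the potential is bounded, so bonds can break, and the energy levels depend on the finite size of the chain.

We prove universality non-perturbatively for a class of such potentials, by writing the path integral as an average over random resistor networks. Several of the tools are borrowed. The Poisson expansion into Gaussians was used for the polaron by Mukherjee and Varadhan [9], and goes back in spirit to the fishnet diagrams of [10]. Monotonicity in the conductances was exploited by Buchholz [11] and Sellke [12]. The homogenization step adapts the subadditive and blow-up methods of [13, 14].

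In section 2 we define the models and state the result. In section 3 we introduce the networks and show that the bits bind. In section 4 we show that all low energy states have the same local network. In section 5 we extract the tension from this network, and in section 6 we take the continuum limit. Section 7 discusses what remains open.

## 2 Short Range Models

Place $N=n^p$ bits, with positions $x_k\in\mathbb R^d$ and $d=D-2$, on the periodic lattice $\Lambda=(\mathbb Z/n\mathbb Z)^p$, $n\ge3$. A bond $e$ joins its base point $k$ to $k+\hat\imath$, and $\nabla_ex=x_{k+\hat\imath}-x_k$. At $N_c=\infty$ the Hamiltonian, multiplied by the bit mass $m$, is

$$H=-\frac12\sum_k\frac{\partial^2}{\partial x_k^2}-g\sum_eU(\nabla_ex).\tag{2.1}$$

For $p=1$ this is the closed chain of [2], with $T_0^2V=-2gU$. For $p=2$ it is what the membrane-bit interactions $H_2+H_3$ of [2] give on a toroidal singlet. We remove the center of mass, so that $\sum_kx_k=0$. Bose statistics selects the states invariant under translations of $\Lambda$, and we impose this at the end.

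We take

$$U(x)=\int_0^\infty e^{-\lambda|x|^2/2}\,\nu(d\lambda),\qquad \bar\lambda=\int\lambda\,\nu(d\lambda)<\infty,\tag{2.2}$$

where $\nu$ is a probability measure on $(0,\infty)$. Examples are $e^{-|x|^2}$, $\operatorname{sech}^2|x|$ and $e^{1-\sqrt{1+|x|^2}}$.

We assume that the two-bit Hamiltonian $h=-\partial^2/\partial y^2-gU(y)$ has a ground state $\varphi$ with energy $-B<0$. This holds for every $g>0$ if $d\le2$, and for large $g$ in any $d$. The polarizability of this state is

$$\chi=2\,\langle y^1\varphi,\,(h+B)^{-1}y^1\varphi\rangle.\tag{2.3}$$

Let $E_0$ be the bottom of the spectrum of $H$. Removing a bond changes it by at most $g$. Cutting $\Lambda$ into large cubes therefore shows that $E_0/N$ has a limit $\varepsilon(g)$, which is also the limit for cubes with free boundary. We call $g$ *regular* if $\varepsilon$ is differentiable there. Since $\varepsilon$ is concave, all but countably many couplings are regular.

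Define the modes

$$\xi_r=(Nn)^{-1/2}\sum_ke^{-2\pi ir\cdot k/n}x_k,\qquad r\in\mathbb Z^p\setminus\{0\}.\tag{2.4}$$

**Theorem.** *Let $g$ be regular and $B>0$. Then $H$ has a unique ground state $\psi_0$, and there is a tension $T$ with*

$$\chi^{-1}\le T^2\le g\bar\lambda\tag{2.5}$$

*such that the following hold as $n\to\infty$.*

*(a) All Euclidean ground state correlation functions of the modes, at times $t=n\tau$, converge to those of free oscillators. These are Gaussian, with*

$$\langle\xi_r^a(\tau)\,\xi_{r'}^{a'}(0)\rangle=\delta^{aa'}\delta_{r,-r'}\frac{e^{-\Omega_r|\tau|}}{2\Omega_r},\qquad\Omega_r=2\pi T|r|.\tag{2.6}$$

*(b) Let the polynomial $F(\xi)$, applied to the free vacuum, give an eigenstate of excitation energy $\Omega$. Then the spectral measure of $n(H-E_0)$ in $F(\xi)\psi_0$ concentrates at $\Omega$. Every neighborhood of $\Omega$ eventually contains at least as many eigenvalues of $n(H-E_0)$ as the free level has states. This count also holds in each representation of $O(d)$, and for translation invariant states compared with free states of zero total mode number.*

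*(c) For $d\ge2$ and $s\ge1$, the lowest energy $E_s$ of a state of spin $s$ (a symmetric traceless tensor of rank $s$) satisfies*

$$n(E_s-E_0)\to2\pi Ts.\tag{2.7}$$

*For even $s$ the same holds among translation invariant states.*

*(d) For $p=1$, as $k\to\infty$ with $k\le N/2$,*

$$\langle|x_k-x_0|^2\rangle=(1+o(1))\,\frac{d}{\pi T}\ln k.\tag{2.8}$$

For a string, $p^+=mN$, $p^-=H/m$ and $\alpha'=1/2\pi T$. Zero total mode number is level matching, and (2.7) is the closed string trajectory $\alpha'(M^2-M_0^2)=2s$. The lower bound in (2.5) is the RPA value of [3].

Below, $C$ denotes constants independent of $n$. An integral without a measure means a sum over sites or bonds together with an integral over time. The symbol $\operatorname{av}$ denotes this integral divided by the volume.

## 3 Chain Formation

Restore the center of mass for the moment, and pin every bit to the origin at the Euclidean times $\pm t_0$. Let $\langle\cdot\rangle_0$ be the average over free paths $X_k(t)$. By the Feynman–Kac formula,

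$$Z=\Big\langle\exp\Big(g\int U(\nabla X)\Big)\Big\rangle_0\tag{3.1}$$

is the heat kernel of (2.1) at the origin divided by the free one. The denominator is a power of $t_0$. The numerator is the expectation of $e^{-(2t_0-2)H}$ in a strictly positive $L^2$ function, and the functions bounded by multiples of that function are dense. Hence $\ln Z/2t_0\to-E_0$. This holds for any set of bonds, whether or not there is a bound state.

Expand the exponential and insert (2.2). Each factor is labeled by a triple $z=(e,t,\lambda)$, which we call a *rung*. Then

$$Z=\int\Pi(d\omega)\,\zeta(\omega),\qquad\zeta(\omega)=\Big\langle\prod_{z\in\omega}e^{-\lambda|\nabla_eX(t)|^2/2}\Big\rangle_0,\tag{3.2}$$

where $\Pi$ sums over finite unordered sets $\omega$ of rungs, with weight $g\,dt\,\nu(d\lambda)$ for each rung. Given $\omega$, the $d$ components of $X$ are independent Gaussian fields with action $\frac12\mathcal E$, where

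$$\mathcal E(u)=\int\dot u^2+\sum_{z\in\omega}\lambda\,(\nabla_eu(t))^2.\tag{3.3}$$

This is the energy of a resistor network. The world lines are wires, and a rung joins two of them with conductance $\lambda$. A Gaussian integration gives

$$c(z,\omega)\equiv\frac{\zeta(\omega\cup z)}{\zeta(\omega)}=(1+\lambda R)^{-d/2},\qquad R=\sup_u\frac{(\nabla_eu(t))^2}{\mathcal E(u)}.\tag{3.4}$$

Adding rungs or pinning more points lowers the resistance $R$, and so raises $c$.

We will use Preston's comparison theorem [15]. Suppose two random configurations have positive weights with respect to $\Pi$, and their ratios satisfy $c(z,\omega)\le c'(z,\omega')$ whenever $\omega\subset\omega'$. Then they can be coupled so that the first is contained in the second. We say that the second *dominates* the first. Their total variation distance in any region is then at most the difference of their mean numbers of rungs there.

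**Lemma 1.** *Deleting a set $A$ of bonds raises the bottom of the spectrum by at least $|A|B$.*

*Proof.* Add the rungs on the bonds of $A$ one at a time. By (3.4), each factor $c$ is at least what it would be if the rungs on all other bonds were removed. In that case the two world lines form a ladder, which is the two-bit problem. Therefore $Z\ge Z_AZ_2^{|A|}$, where $Z_A$ has the bonds of $A$ deleted and $Z_2$ belongs to $h$. Let $t_0\to\infty$. ∎

Every division of $\Lambda$ into two clusters cuts at least two bonds. By the HVZ theorem [16], the continuous spectrum starts at least $2B$ above $E_0$. So $E_0$ is a simple isolated eigenvalue, and $\psi_0$ is positive and decays exponentially [16].

As $t_0\to\infty$, the joint law of the relative coordinates and the rungs converges, in total variation on bounded time intervals, to a stationary law $P$. Under $P$, $X$ is the ground state process. Given $X$, the rungs are Poisson with intensity $g\,e^{-\lambda|\nabla_eX(t)|^2/2}dt\,\nu(d\lambda)$. By Preston's theorem and the comparison just made, $P$ dominates a family of independent stationary ladders, one for each bond.

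## 4 Low Energy States

To treat excited states together with the ground state, we consider laws on a time window $[-S,S]$ of the form

$$dP'=\frac1{Z'}F(X(-S))\,F(X(S))\,dP,\qquad F\ge0,\quad\mathbb EF^2=1,\quad Z'\ge\delta.\tag{4.1}$$

We call these *low energy laws*. In all limits $n,S\to\infty$ with $\delta>0$ fixed. The choice $F=1$ gives $P$. By the Schwarz inequality $Z'\le1$.

### 4.1 Lower Bounds

Choose $\lambda_0>0$ with $g\,\nu((0,\lambda_0))\le B/2$, and call a rung *strong* if $\lambda\ge\lambda_0$. Forbidding strong rungs on a bond $e$ during an interval $I$ replaces $H$, during $I$, by a Hamiltonian that is at least $E_0+B/2$, by Lemma 1. Taking operator norms,

$$P'(\text{no strong rung on }e\text{ during }I)\le\delta^{-1}e^{-B|I|/2}.\tag{4.2}$$

Let $\#$ be the number of rungs in the window. Inserting $e^{-v\#}$ replaces $g$ by $ge^{-v}$. By Jensen's inequality, for $v>0$,

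$$e^{-v\,\mathbb E'\#}\le\delta^{-1}\exp\big(-2S\,[E_0(ge^{-v})-E_0(g)]\big).$$

Let $n,S\to\infty$ and then $v\to0$. This gives

$$\liminf\frac{\mathbb E'\#}{2SN}\ge\rho\equiv-g\,\varepsilon'(g).\tag{4.3}$$

### 4.2 Upper Bounds

A *cell* $Q$ of side $L$ is a cube of $L^p$ sites, with its internal bonds, during a time interval of length $L$. Its volume is $|Q|=L^{p+1}$. Its boundary consists of the outermost world lines and the two time ends. Let $W_Q$ be the law (3.2) of the rungs in $Q$ when $X$ is pinned to zero on the boundary. Denote its normalization by $Z_Q$ and its ratio (3.4) by $c_Q$.

For $P'$, the ratio $c(z,\omega)$ is the conditional expectation of $e^{-\lambda|\nabla_eX(t)|^2/2}$ given $\omega$. Restore the center of mass as an independent Brownian bridge, and condition also on $X$ outside the interior of a cell containing $z$. Then $\nabla_eX(t)$ is Gaussian, with the same variance as in the pinned cell and with some mean. A nonzero mean only lowers the expectation. Thus $c(z,\omega)\le c_Q(z,\omega\cap Q)$, and in any case $c\le1$.

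It follows that $P'$ is dominated by independent copies of $W_Q$ on any disjoint cells, together with Poisson rungs of intensity $g\,dt\,\nu(d\lambda)$ elsewhere. It is also dominated by Poisson rungs everywhere.

The same argument applies to $W_{Q'}$ and cells inside $Q'$. Hence $W_{Q'}$ decreases as $Q'$ grows. It converges, in total variation on each cell, to a translation invariant law $W$ on $\mathbb Z^p\times\mathbb R$.

### 4.3 The Local Limit

**Lemma 2.** *Let $g$ be regular. Tile the window with cells of fixed side $L$, up to a remainder of vanishing volume fraction. The total variation distance between $P'$ and $W$ on a cell, averaged over the cells, tends to zero.*

*Proof.* We first show that, for every $g$,

$$|Q|^{-1}\ln Z_Q\to-\varepsilon(g)\qquad(L\to\infty).\tag{4.4}$$

Removing the bonds that touch the outermost lines changes $\ln Z_Q$ by $O(L^p)$. What remains is a free cube, with spectral bottom $E$, pinned at two times a distance $L$ apart. Call its partition function $Z(L)$.

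Pinning at intermediate times raises $\zeta$, so $Z(kL)\le Z(L)^k$. Letting $k\to\infty$ gives $\ln Z(L)\ge-LE$. In the other direction, the heat kernel at the origin at time $L$ is at most $e^{-(L-1)E}$ times its value at time 1. This gives $\ln Z(L)\le-(L-1)E+O(L^p\ln L)$, and (4.4) follows.

Since $\ln Z_Q$ is convex in $\ln g$, we may differentiate (4.4) at a regular coupling. The mean number of rungs per unit volume under $W_Q$ therefore tends to $\rho$. So the density of $W$ is at most $\rho$.

Now let $Q$ be a cell of the tiling, and let $Q'$ be a much larger concentric cell of fixed side. Except for a vanishing fraction of the cells, $Q'$ lies in the window, and $W_{Q'}$ dominates both $P'$ and $W$. Count the rungs on all bonds based in $Q$. Under $W_{Q'}$ their mean number is at most $\rho|Q|$, up to an error that vanishes as $Q'$ grows. Under $P'$ its average over the cells is at least $\rho|Q|-o(1)$, by (4.3) and Poisson domination. Hence the averaged distance between $P'$ and $W_{Q'}$ on $Q$ is arbitrarily small, and so is the distance between $W_{Q'}$ and $W$. ∎

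In particular $W$ satisfies (4.2) with $\delta=1$.

## 5 Tension

### 5.1 A Weighted Inequality

Fix a time interval in which every bond under consideration has a strong rung. Let $l_e(t)$ be the length of the longest subinterval around $t$ with no strong rung on $e$. At least one end of this subinterval is a strong rung, so on it

$$\int(\nabla_eu)^2dt\le2l_e\,(\nabla_eu)^2\big|_{\rm rung}+2l_e^2\int(\nabla_e\dot u)^2dt.$$

Let $w_k(t)$ be the maximum of $1+l_e(t)^2$ over the bonds based at $k$, and write $\partial u=(\dot u,\nabla u)$. Summing gives

$$\int|\partial u|^2/w\le C\,\mathcal E(u).\tag{5.1}$$

By (4.2), all moments of $w$ are bounded uniformly. The required strong rungs exist with probability tending to one in a large cell under $W$, and in a window with $S\ge n$ under $P'$. Under $P$ they exist almost surely on the whole time axis.

For a field $j=(j^0,\vec j\,)$, which we call a current, the Schwarz inequality gives

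$$\|j\|_*^2\equiv\sup_u\frac{(\int j\cdot\partial u)^2}{\mathcal E(u)}\le C\int w|j|^2.\tag{5.2}$$

For $1<\beta<2$ and $\gamma=\beta/(2-\beta)$, Hölder's inequality gives

$$(\operatorname{av}|\partial u|^\beta)^{2/\beta}\le C\,(\operatorname{av}w^\gamma)^{1/\gamma}\,\frac{\mathcal E(u)}{\text{volume}}.\tag{5.3}$$

### 5.2 Large Cells

Let $\mathcal E_Q$ be the part of (3.3) that lies in $Q$. For $\theta\in\mathbb R^p$, let $D_Q(\theta)$ be the minimum of $\mathcal E_Q(u)$ with $u=\theta\cdot k$ on the boundary. It is a quadratic form in $\theta$ and increases with $\omega$. With the boundary values $\theta^0t+\theta\cdot k$ the minimum is $(\theta^0)^2|Q|+D_Q(\theta)$, because the cross term is a total time derivative.

By cubic symmetry, the mean of $D_Q(\theta)$ under $W_Q$ has the form $\kappa_L|\theta|^2|Q|$. Define

$$\kappa=\liminf_{L\to\infty}\kappa_L,\qquad T=\sqrt\kappa.\tag{5.4}$$

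The trial function $\theta\cdot k$ gives $\kappa\le g\bar\lambda$, which is the upper bound in (2.5).

**Lemma 3.** *We have $\kappa>0$. For every $\epsilon>0$, the following hold with $W$-probability tending to one as $L\to\infty$:*

$$\big|D_Q(\theta)-\kappa|\theta|^2|Q|\big|\le\epsilon|\theta|^2|Q|\quad\text{for all }\theta,\tag{5.5}$$

$$\mathcal E_Q(u)\ge(1-\epsilon)\,|Q|\,\big[(\operatorname{av}\dot u)^2+\kappa|\operatorname{av}\nabla u|^2\big]\quad\text{for all }u.\tag{5.6}$$

*Proof.* Let $|\theta|=1$, and tile a large cell $Q'$ with cells $Q$ of side $L$. Patching the minimizers gives

$$D_{Q'}(\theta)\le\sum_QD_Q(\theta)+\sum_{\text{rungs outside the cells }Q}\lambda.\tag{5.7}$$

The last sum has mean at most $(C/L+o(1))|Q'|$.

Under $W$, dominate the right side by independent cells and Poisson rungs. The law of large numbers shows that the positive part of $D_{Q'}/|Q'|-\kappa$ tends to zero in mean. Next take the mean of (5.7) under $W_{Q'}$ and let $Q'$ grow. Cells far from the boundary have law close to $W$, and $D_Q$ is uniformly integrable by Poisson domination. So $\kappa\le\mathbb E_WD_Q/|Q|+C/L$. The two facts together give $D_Q(\theta)/|Q|\to\kappa$ in $L^1$, and (5.5) follows by polarization.

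The minimizer for $\theta=\hat1$ has $\operatorname{av}\nabla_1u=1-1/L$. Then (5.2) gives $D_Q/|Q|\ge1/(C\operatorname{av}w)$, so $\kappa>0$.

Suppose that (5.6) fails, with probability bounded below, along a sequence of $L$. Assign to each unit time segment of a world line the *mass* $1+\sum\lambda$, where the sum runs over the rungs attached to it. By Markov's inequality and a diagonal argument, we can pass to a subsequence and choose failing configurations with three properties.

1. Every bond has a strong rung, and $\operatorname{av}w^3$ is bounded.
2. The masses of the unit segments are uniformly integrable. This follows from Poisson domination.
3. For each dyadic subcube $A$ of the unit cube, $D_{LA}(\theta)/|LA|\to\kappa|\theta|^2$ for all $\theta$. Here $LA$ is rounded to a cell.

Let $u_L$ violate (5.6), with mean zero and $\mathcal E_Q(u_L)=|Q|$. By (5.3), the interpolated functions $u_L(Ly)/L$ are bounded in the Sobolev space $W^{1,3/2}$ of the unit cube. Along a further subsequence they converge, weakly there and strongly in $L^1$, to some $\bar u$. The rescaled energy distributions converge to a probability measure $\mu$. We claim that

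$$\mu\ge\big(\dot{\bar u}^2+\kappa|\nabla\bar u|^2\big)\,dy.\tag{5.8}$$

Jensen's inequality then contradicts the violation of (5.6).

To prove (5.8), let closed dyadic cubes $A$, of side $\sigma$, shrink to a point $y$. For almost every $y$, $\mu(A)/|A|$ tends to the density of $\mu$. Also for almost every $y$, the mean of $|\bar u-a|$ over $A$ is $o(\sigma)$, where $a$ is the affine function tangent to $\bar u$ at $y$ [17]. Let $a_L$ be $a$ in lattice units, let $b$ be the distance to the boundary of $LA$, and put

$$\tilde u=\max\big(a_L-b,\ \min(u_L,\ a_L+b)\big).$$

Since $\tilde u=a_L$ on the boundary, property 3 gives

$$\mathcal E_{LA}(\tilde u)\ge|LA|\,\big(\dot a^2+\kappa|\nabla a|^2-o(1)\big).$$

The truncation is a contraction in the supremum norm of its three arguments. So $\mathcal E_{LA}(\tilde u)$ exceeds $\mathcal E_{LA}(u_L)$ by at most $C(1+|\partial a|^2)$ times the mass of the unit segments on which $|u_L-a_L|>b$ somewhere.

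Discard a boundary layer of small relative width $\epsilon'$. On each remaining segment of this kind, either $|u_L-a_L|\ge\epsilon'\sigma L/2$ throughout, or $\int\dot u_L^2dt$ is at least of order $(\epsilon'\sigma L)^2$. Segments of the second type form a fraction $O(L^{-2})$. By $L^1$ convergence, those of the first type form a fraction that vanishes when $L\to\infty$ and then $\sigma\to0$. Since $\epsilon'$ is arbitrary, property 2 shows that the excess energy is $o(|LA|)$ in these limits. This proves (5.8). ∎

### 5.3 The Whole Lattice

Call a family of fields on the window *slow* if it is uniformly bounded and, for each fixed $L$, its oscillation over a cell of side $L$ tends to zero uniformly. We allow exceptions for cells that meet a fixed number of time slices. Let $\mathsf V=2SN$.

**Lemma 4.** *Let $g$ be regular and $\epsilon>0$. With $P'$-probability tending to one, the following hold simultaneously for all members of a slow family.*

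*(i) For a slow current $j$ supported in the window,*

$$\|j\|_*^2\le\int\big((j^0)^2+|\vec j\,|^2/\kappa\big)+\epsilon\mathsf V.\tag{5.9}$$

*The norm may be computed with the energy in the window if $S\ge n$, and with the total energy if $P'=P$.*

*(ii) If $\partial u$ is slow, there is a function $\tilde u$, equal to $u$ at $t=\pm S$, with $|\tilde u-u|\le C_\epsilon$ and with energy in the window*

$$\mathcal E(\tilde u)\le\int\big(\dot u^2+\kappa|\nabla u|^2\big)+\epsilon\mathsf V.\tag{5.10}$$

*Proof.* Tile the window with cells of side $L$. Call a cell good if it is not exceptional and satisfies (5.5) and (5.6) with a small tolerance $\epsilon'$. The *remainder* consists of everything outside the good cells, including the bonds between cells. By Lemmas 2 and 3, its expected volume fraction tends to zero when $n,S\to\infty$ and then $L\to\infty$.

For (i), write $j=j_1+j_2$. Here $j_1$ vanishes on the remainder, and on each good cell it equals the value of $j$ at a corner. By (5.6) and the Schwarz inequality over the cells,

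$$\|j_1\|_*^2\le(1-\epsilon')^{-1}\int\big((j_1^0)^2+|\vec j_1|^2/\kappa\big).$$

The current $j_2$ is bounded, and is uniformly small off the remainder. Since $w$ has a bounded second moment, (5.2) makes $\|j_2\|_*^2/\mathsf V$ small in mean. The triangle inequality gives (5.9).

For (ii), let $(\theta^0,\theta)$ be the value of $\partial u$ at a corner of a good cell. Add to $u$ the difference between the minimizer for $D_Q(\theta)$ and $\theta\cdot k$. This difference vanishes on the boundary of the cell, and is at most $CL$ by the maximum principle. The energy in the cell is then $(\theta^0)^2|Q|+D_Q(\theta)$, up to errors that are $o(1)$ times the mass of the cell. Now use (5.5). On the remainder leave $u$ unchanged. The energy there is at most $C$ times the volume plus $\sum\lambda$, which is small relative to $\mathsf V$ by Poisson domination. ∎

## 6 Continuum Limit

### 6.1 Oscillators

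Let $f$ be a source with compact support in time and $\sum_kf_k=0$. We claim that under $P$, given $\omega$, the components of $X$ are independent centered Gaussian fields, and that $\langle f,X^a\rangle$ has variance

$$\langle f,Gf\rangle=\sup_u\,[\,2\langle f,u\rangle-\mathcal E(u)\,].\tag{6.1}$$

The supremum is over $u$ of compact support. Since rungs join points at equal times, any function $\eta(t)$ satisfies

$$\mathcal E(\eta u)=\mathcal E(u,\eta^2u)+\int\dot\eta^2u^2.\tag{6.2}$$

Given $\omega$ and $X(\pm t_0)$, the field is Gaussian, and its covariance increases to $G$ as $t_0\to\infty$. Its mean $\bar X$ minimizes $\mathcal E$ with the given end values. Let $\eta$ equal 1 for $|t|\le t_0/2$ and fall linearly to 0 at $\pm t_0$. Then (6.2) and Jensen's inequality give

$$\mathbb E\,\mathcal E(\eta\bar X)\le4\,\mathbb E|X(0)|^2/t_0\to0.$$

By (5.1), $\bar X\to0$ in probability on bounded intervals. This proves the claim.

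Now let $\ell\to\infty$ with $n/\ell$ an integer. Let $f_i$ be finitely many real trigonometric polynomials of period 1 and mean zero, and put

$$\langle f,u\rangle=(N\ell)^{-1/2}\sum_i\sum_kf_i(k/\ell)\,u_k(\ell\tau_i).\tag{6.3}$$

Let $\bar u$ be the decaying solution of $-\partial_\tau^2\bar u-\kappa\Delta\bar u=\sum_if_i\,\delta(\tau-\tau_i)$ on the unit torus times $\mathbb R$. Its energy is

$$\Sigma=\int\big(\dot{\bar u}^2+\kappa|\nabla\bar u|^2\big)=\sum_{i,i',r}\hat f_i(r)\overline{\hat f_{i'}(r)}\;\frac{e^{-\Omega_r|\tau_i-\tau_{i'}|}}{2\Omega_r}.$$

We show that

$$\langle f,Gf\rangle\to\Sigma\quad\text{in every }L^q(P),\ q<\infty.\tag{6.4}$$

Choose a smooth cutoff $\vartheta(\tau)$ equal to 1 on a long interval containing the $\tau_i$, and a window with $S/\ell$ fixed that contains its support.

For the lower bound, apply Lemma 4(ii) to $\ell\,(\vartheta\bar u)(k/\ell,t/\ell)$. Divide the result by $(N\ell)^{1/2}$ and use it as a trial function in (6.1). The correction changes the source term by $O(1/\ell)$. As the cutoff is removed, the value tends to $2\Sigma-\Sigma=\Sigma$.

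For the upper bound, take

$$j^0=(N\ell)^{-1/2}(\vartheta\,\partial_\tau\bar u)(k/\ell,t/\ell),\qquad\vec j=\nabla(-\Delta)^{-1}(\partial_tj^0)_{\rm reg}.$$

Here $\nabla$ and $\Delta$ are lattice operators, and "reg" omits the delta functions at the times $\ell\tau_i$. Since $\partial_\tau\bar u$ jumps by $-f_i$ at $\tau_i$, integration by parts gives $\int j\cdot\partial u=\langle f,u\rangle$. Hence $\langle f,Gf\rangle\le\|j\|_*^2$. The current $(N\ell)^{1/2}j$ is slow, and tends to $(\partial_\tau\bar u,\kappa\nabla\bar u)$ as $\ell\to\infty$ and the cutoff is removed. Lemma 4(i) gives the upper bound $\Sigma$.

This proves convergence in probability. By (5.2), $\langle f,Gf\rangle\le C\int w|j|^2$ has bounded moments, so (6.4) follows.

Set $\ell=n$. Wick's theorem at fixed $\omega$, together with (6.4) and polarization, proves part (a).

For part (b), part (a) gives

$$\langle F\psi_0,e^{-\tau n(H-E_0)}F\psi_0\rangle\to e^{-\tau\Omega}\|F\|^2$$

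for all $\tau\ge0$, so the spectral measure concentrates at $\Omega$. Scalar products also converge. A basis of the free level therefore stays linearly independent after spectral projection onto a neighborhood of $\Omega$, where the spectrum is discrete by section 3. The map $F\mapsto F(\xi)\psi_0$ commutes with $O(d)$. A unit translation multiplies $\xi_r$ by $e^{2\pi ir_i/n}$, so states of zero total mode number are exactly translation invariant. This proves (b).

### 6.2 The Leading Trajectory

For $|r|=1$ and $s_1+s_2=s$, the polynomial $(\xi_r^1+i\xi_r^2)^{s_1}(\xi_{-r}^1+i\xi_{-r}^2)^{s_2}$ gives a free state of spin $s$ and energy $2\pi Ts$. It is translation invariant when $s_1=s_2$. Part (b) therefore gives the upper bounds in (c), and shows that $E_s$ is an eigenvalue. It remains to exclude lower states.

Let $\Phi\psi_0$ be a real normalized eigenfunction of spin $s$ and energy $E_s$. Put $S=Kn$ with $K\ge1$ fixed. Then

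$$\mathbb E\,[\Phi(X(-S))\,\Phi(X(S))]=e^{-2Kn(E_s-E_0)},\tag{6.5}$$

which is bounded below as $n\to\infty$. So $F=|\Phi|$ defines a low energy law $P'$.

Fix $a<2\pi T$. Let $\mathcal G$ be the event that, in the window,

$$\int u^2\le(n/a)^2\,\mathcal E(u)\quad\text{whenever }\sum_ku_k(t)\equiv0.\tag{6.6}$$

We claim that $P'(\mathcal G)\to1$. Expand $u$ in lattice modes $r\ne0$ and in cosines of time with index $r_0\ge0$. Write $u=u_<+u_>$, where $u_<$ contains the modes with $|r|+r_0\le r_*$.

Reflect $u$ in time and apply the Hausdorff–Young inequality to $\partial u$. With Hölder's inequality and (5.3), this gives

$$\int u_>^2\le C_K\,n^2\Big(\sum_{|r|+r_0>r_*}(|r|+r_0)^{-2\gamma}\Big)^{1/\gamma}(\operatorname{av}w^\gamma)^{1/\gamma}\,\mathcal E(u).$$

Choose $\beta$ so that $2\gamma>p+1$. For large $r_*$ the right side is then at most $\epsilon n^2\mathcal E(u)$, with probability as close to one as we like.

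For the low modes take $j^0=0$ and $\vec j=\nabla(-\Delta)^{-1}u_<$. Then

$$\int u_<^2=\int j\cdot\partial u,\qquad\int|j|^2\le\Big(2\sin\frac\pi n\Big)^{-2}\int u_<^2.$$

Normalized to $\operatorname{av}|j|^2=1$, these currents form a slow family. Lemma 4(i) gives

$$\int u_<^2\le(\kappa^{-1}+\epsilon)\Big(2\sin\frac\pi n\Big)^{-2}\mathcal E(u).$$

Adding the two estimates proves the claim.

On $\mathcal G$ we bound the correlation between the two ends of the window by a weighted estimate of Agmon type. Let $f$ and $f'$ be sources at times $-S$ and $S$, and put $u=Gf$. For $0<a'<a$, let $\eta=\sinh(a'(t+S)/n)$ in the window, continued by constants outside. Then $\mathcal E(u,\eta^2u)=\langle f,\eta^2u\rangle=0$. By (6.2) and (6.6),

$$\mathcal E(\eta u)=(a'/n)^2\int_{|t|\le S}(u^2+\eta^2u^2)\le(a'/a)^2\,[\mathcal E(u)+\mathcal E(\eta u)].$$

We also have $\mathcal E(u)=\langle f,Gf\rangle$ and

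$$\eta(S)\,|\langle f',Gf\rangle|=|\langle f',\eta u\rangle|\le\langle f',Gf'\rangle^{1/2}\,\mathcal E(\eta u)^{1/2}.$$

So, given $\omega\in\mathcal G$, every correlation coefficient between linear functions of $X(-S)$ and of $X(S)$ is at most

$$\Gamma=\frac{a'}{\sqrt{a^2-a'^2}\,\sinh(2a'K)}.$$

Take $K$ large enough that $\Gamma<1$.

The conditional Gaussian law is $O(d)$ invariant, and polynomials of degree below $s$ contain no spin $s$. The conditional Hermite expansion of $\Phi$ therefore starts at degree $s$ or higher. By Mehler's formula, the conditional correlation of $\Phi(X(-S))$ and $\Phi(X(S))$ is at most $\Gamma^s$. Split (6.5) according to $\mathcal G$, and use the Schwarz inequality and $Z'\le1$:

$$e^{-2Kn(E_s-E_0)}\le\Gamma^s+P'(\mathcal G^c).$$

Letting $n\to\infty$ and then $K\to\infty$ gives $\liminf n(E_s-E_0)\ge a's$. Since $a'<2\pi T$ is arbitrary, (c) follows.

### 6.3 Size

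Let $p=1$ and $\hat x(q)=N^{-1/2}\sum_ke^{-iqk}x_k$, with $|q|\le\pi$. Apply (6.4) with $\ell=2\pi/|q|$ and $f_1=\cos2\pi y$ or $\sin2\pi y$. Since (6.4) holds along every sequence with $\ell\to\infty$,

$$\langle|\hat x(q)|^2\rangle=(1+o(1))\,\frac d{2T|q|}\qquad(q\to0),\tag{6.7}$$

uniformly in $N$.

The resistance across a bond is at most $1/\lambda_0$ plus twice the distance to its nearest strong rung. So $\langle|\nabla_ex|^2\rangle\le C$ by (4.2). Consequently the modes with $|q|>q_0$ contribute at most $C/q_0^2$ to

$$\langle|x_k-x_0|^2\rangle=\frac2N\sum_{q\ne0}(1-\cos qk)\,\langle|\hat x(q)|^2\rangle.$$

For the other modes use (6.7) and

$$\sum_{1\le r\le N/2}\frac{1-\cos(2\pi rk/N)}r=\ln k+O(1).$$

Letting $k\to\infty$ and then $q_0\to0$ proves (d).

### 6.4 The RPA Bound

Take a source $\langle f,u\rangle=\int\theta\cdot\nabla u$, with $\theta_e(t)$ smooth and of compact support. The variance (6.1) decreases with $\omega$. By section 3, its mean is therefore at most its mean over independent ladders.

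For a single ladder the argument leading to (6.1) applies with the energy $\frac12\int\dot y^2+\sum\lambda y^2$. The mean Green function is

$$\mathcal C(t)=\langle y^1\varphi,e^{-|t|(h+B)}y^1\varphi\rangle\ge0,\qquad\int\mathcal C\,dt=\chi.$$

Let $y_e$ be the response of the ladder on $e$ to the source $\theta_e$. Then

$$\langle f,u\rangle=\tfrac12\int\dot y\cdot\nabla\dot u+\sum_z\lambda\,y_e\nabla_eu.$$

By the Schwarz inequality,

$$\langle f,Gf\rangle\le\tfrac14\int|\nabla^*\dot y|^2+\sum_z\lambda y_e^2.$$

The terms on the right that involve a single bond add up to the ladder energies, whose mean is at most $\chi\int\theta^2$. The terms that involve two adjacent bonds factorize by independence, with $\mathbb E\dot y_e=\mathcal C*\dot\theta_e$. Hence

$$\mathbb E\langle f,Gf\rangle\le\chi\int\theta^2+p\,\chi^2\int\dot\theta^2.\tag{6.8}$$

Choose $\theta_e(t)=\vartheta(t/n)\,\nabla_e\cos(2\pi k_1/n)$, divide by $\int\theta^2$, and let $n\to\infty$. The last term drops out. By part (a) and dominated convergence, with $\Omega=2\pi T$,

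$$(2\pi)^2\iint\vartheta(\tau)\vartheta(\tau')\,\frac{e^{-\Omega|\tau-\tau'|}}{2\Omega}\,d\tau\,d\tau'\le\chi\int\vartheta^2d\tau.$$

Spreading $\vartheta$ over longer and longer times gives $1/T^2\le\chi$. This completes the proof of the theorem.

## 7 Discussion

For potentials of the form (2.2), binding two bits is enough to make a string. No expansion about the harmonic chain is needed, and the two-bit state may be arbitrarily weakly bound. The bonds can break at finite energy, as the dissociation picture of [2] requires. The correlation functions, the leading trajectory and the size are nevertheless those of the free string, all with the same tension. The same mechanism gives the free transverse modes of a toroidal $p$-brane, for which [2] constructed the color singlets but did not derive a continuum limit.

The theorem has several limitations.

We have shown that every string state occurs, and that no state of nonzero spin lies below the leading trajectory. We have not excluded additional low energy states that decouple from the modes $\xi_r$. Nor have we computed the $1/N$ term in $E_0$, which fixes the intercept.

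The excluded couplings are those at which the energy per bit has a kink. We do not know whether any occur for a given $U$. First order transitions do occur in related classical models [18], so we would not expect this condition to be removable in general.

Finally, the proof uses the positivity of (3.2) and is confined to $N_c=\infty$. Zero range potentials, fermionic bits and the splitting and joining interactions remain open.
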